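\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{L}^2(U,H)}
\newcommand{\LP}{L^2_{\mathcal{P}}}

\title{\textbf{Stochastic Allen-Cahn Equation with Logarithmic Potential:\\ a Short Proof of Well-Posedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Bertacco's well-posedness theorem for the stochastic Allen-Cahn equation with logarithmic potential, Neumann boundary condition, and Lipschitz noise vanishing at the pure phases. We rescale the noise and the initial datum and cut off the external force, so that a compact subinterval of $(-1,1)$ becomes invariant. On this subinterval the logarithmic equation has Lipschitz coefficients. A single stability estimate then gives convergence of the approximations, uniqueness, and continuous dependence. The analytically strong solution comes from a linear change of variable. The estimates on the higher derivatives of the potential also follow, with no further hypothesis on the noise.

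\medskip\noindent
\textbf{AMS Subject Classification:} 35B50, 35K55, 35R60, 60H15.

\medskip\noindent
\textbf{Key words:} stochastic Allen-Cahn equation, logarithmic potential, invariant interval, multiplicative noise, well-posedness.
\end{abstract}

\tableofcontents

\section{Introduction}
In the Allen-Cahn model a mixture of two phases is described by an order parameter $u\in[-1,1]$, which follows the $L^2$-gradient flow of the energy $\int_D\frac12|\nabla u|^2+F(u)$. The entropy of mixing leads to the potential
\begin{equation}\label{log}
F_{\log}(r):=(1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2,\qquad r\in(-1,1),\quad c>1,
\end{equation}
whose derivative diverges at the pure phases $\pm1$. With an external force $g$ and a multiplicative noise, the problem on a bounded Lipschitz domain $D\subset\R^d$, $d=2,3$, is
\begin{equation}\label{AC}
\begin{alignedat}{2}
&du-\Delta u\,dt+F'(u)\,dt=g\,dt+B(u)\,dW\qquad&&\text{in }(0,T)\times D,\\
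&\partial_{\mathbf n}u=0&&\text{on }(0,T)\times\partial D,\\
&u(0)=u_0&&\text{in }D.
\end{alignedat}
\end{equation}

Bertacco \cite{B} proved that \eqref{AC} is well posed when $B$ is built from Lipschitz functions vanishing at $\pm1$. An equation with a constraint in place of the logarithm had been treated earlier in \cite{BBBLV}. Later works deal with the $p$-Laplacian and separation from the pure phases \cite{BOS,OS}, with ergodicity \cite{SZ}, and with conserved dynamics \cite{DGS}.

The existence proofs that we know, of which \cite{B} and \cite[Section 3]{BOS} are closest to our setting, regularize the singular term. In \cite{B} the monotone part of $F'$ is replaced by its Yosida approximation, and its resolvent is inserted into the noise. The well-posedness theorem then takes five separate stochastic estimates: an energy bound, a bound on the nonlinearity, a Cauchy estimate between two regularizations, continuous dependence, and a gradient bound. The limit of the nonlinearity is identified by maximal monotonicity.

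Our idea is to approximate the data. For $a<1$ close to $1$ we replace
\[
u_0\ \text{ by }\ au_0,\qquad B(u)\ \text{ by }\ B(u/a),\qquad g\ \text{ by its truncation at }\pm F'(a).
\]
At the levels $\pm a$ the noise now vanishes and the drift does not point outwards. So the solution stays in $[-a,a]$, where $F'$ is Lipschitz. All these approximations solve an equation with the \emph{same} nonlinearity $F'$. Hence the continuous dependence estimate, which must be proved in any case, already shows that they converge. It is the only estimate involving a supremum in time or Gronwall's lemma. The invariance of $[-a,a]$ and the bound on $F'(u)$ are two instances of one inequality in expectation, which follows from the finite-dimensional It\^o formula. No Yosida approximation, theory of maximal monotone graphs, energy bound, or gradient estimate is needed.

Several ingredients are borrowed. The invariance of $[-a,a]$ for the deterministic equation is classical; see \cite[Example 2.2]{DJLQ}. Deriving a maximum principle for an SPDE from It\^o's formula is also standard; see \cite{K}. The cancellation between $F''$ and the noise, the test functions $G_n$ below, and the stability computation for a fixed noise come from \cite{B}. Our contribution is the approximation of the data and the shorter argument it permits.

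Section \ref{sec:main} states the results. Section \ref{sec:approx} constructs the approximations, Section \ref{sec:est} contains the two estimates, and Section \ref{sec:proofs} concludes. Appendix \ref{sec:ito} proves the It\^o inequality.

\section{Notation, assumptions, and main results}\label{sec:main}
\subsection{Notation}
We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ with the usual conditions. The Wiener process $W$ is cylindrical on a separable Hilbert space $U$ with orthonormal basis $(\xi_k)$, and $\mathcal L^2$ denotes Hilbert-Schmidt operators. Put $Q:=\Omega\times(0,T)\times D$, $H:=L^2(D)$ and $V:=H^1(D)$, with $\|v\|_V^2=\|v\|_H^2+\|\nabla v\|_H^2$. The Neumann operator $A=-\Delta:V\to V^*$ and its domain in $H$ are
\[
\langle Av,w\rangle:=\int_D\nabla v\cdot\nabla w,\qquad Z:=\{v\in V:Av\in H\},\qquad\|v\|_Z:=\|v+Av\|_H.
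\]
Since $V$ is compactly embedded in $H$, there is an orthonormal basis $(e_j)\subset V$ of $H$ with $Ae_j=\mu_je_j$ and $\mu_j\ge0$.

For a Hilbert space $E$, let $\LP(E)$ be the space of progressively measurable elements of $L^2(\Omega\times(0,T);E)$. Let $X$ be the Banach space of adapted processes in $L^2(\Omega;C^0([0,T];H))\cap L^2(\Omega;L^2(0,T;V))$, with
\[
\|z\|_X^2:=\E\sup_{t\le T}\|z(t)\|_H^2+\E\int_0^T\|z\|_V^2\,ds.
\]
Equations written with differentials are meant in integrated form in $V^*$, for all $t\in[0,T]$, almost surely. Unless stated otherwise, $C$ denotes a constant depending only on $c$, $T$, $|D|$ and the number $C_B$ below.

\subsection{Assumptions}
\textbf{(A1) The potential.} $F$ equals $F_{\log}$ up to an additive constant. Thus
\[
F'(r)=\beta(r)-2cr,\qquad\beta(r):=\ln\frac{1+r}{1-r},\qquad\beta'(r)=\frac2{1-r^2}.
\]
In particular $F'$ is odd, $F''\ge-2c$, and $F'(r)\to+\infty$ as $r\uparrow1$.

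\smallskip\noindent
\textbf{(A2) The noise.} $B(v)\xi_k=h_k(v)$, where $h_k\in W^{1,\infty}(-1,1)$, $h_k(\pm1)=0$, and
\[
C_B:=\sum_k\|h_k\|_{W^{1,\infty}(-1,1)}^2<\infty.
\]
We extend each $h_k$ by zero outside $[-1,1]$. Then
\begin{equation}\label{lip}
\sum_k|h_k(r)-h_k(s)|^2\le C_B|r-s|^2\qquad\text{for all }r,s\in\R,
\end{equation}
and $B$ is a Lipschitz map from the whole of $H$ to $\HS$.

\smallskip\noindent
\textbf{(A3) The data.} $g\in\LP(H)$, $u_0\in L^2(\Omega,\mathcal F_0;H)$, and $|u_0|\le1$ a.e.\ in $\Omega\times D$.

\smallskip
These are the assumptions of \cite{B}, where the last condition appears in the form $F(u_0)\in L^1(\Omega\times D)$, which implies ours.

\subsection{Main results}
\begin{definition}
A \emph{variational solution} to \eqref{AC} is a process $u\in X$ such that $|u|<1$ a.e.\ in $Q$, $F'(u)\in L^2(Q)$, and almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq}
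u(t)+\int_0^t\big(Au+F'(u)\big)\,ds=u_0+\int_0^tg\,ds+\int_0^tB(u)\,dW\qquad\text{in }V^*.
\end{equation}
It is an \emph{analytically strong solution} if moreover $u\in L^2(\Omega;L^\infty(0,T;V))\cap L^2(\Omega;L^2(0,T;Z))$, in which case \eqref{eq} holds in $H$.
\end{definition}

The following are Theorems 2.1 and 2.2 of \cite{B}; see Remark \ref{rem:domain} about the space $Z$.

\begin{theorem}\label{thm1}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item[\textup{(i)}] Problem \eqref{AC} has exactly one variational solution $u$.
\item[\textup{(ii)}] The solutions $u^1,u^2$ with data $(u_0^1,g^1)$, $(u_0^2,g^2)$ as in \textup{(A3)} satisfy
\[
\|u^1-u^2\|_X\le C\big(\|u_0^1-u_0^2\|_{L^2(\Omega;H)}+\|g^1-g^2\|_{\LP(V^*)}\big).
\]
\item[\textup{(iii)}] If $u_0\in L^2(\Omega,\mathcal F_0;V)$, then $u$ is the unique analytically strong solution, and $u\in L^2(\Omega;C^0([0,T];V))$.
\end{enumerate}
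\end{theorem}

For $n\ge2$ set $G_n(r):=(1-r^2)^{1-n}$, with $G_n(\pm1):=+\infty$.

\begin{theorem}\label{thm2}
Assume \textup{(A1)--(A3)}. Let $n\ge2$, $G_n(u_0)\in L^1(\Omega\times D)$ and $g\in L^\infty(Q)$. Then
\[
\sup_{t\le T}\E\int_D|F^{(n)}(u(t))|+\E\int_0^T\!\!\int_D|F^{(n+1)}(u)|\le C\Big(1+\E\int_DG_n(u_0)\Big),
\]
where $C$ depends also on $n$ and $\|g\|_{L^\infty(Q)}$.
\end{theorem}

In \cite{B} the second theorem requires in addition that $|g|\le1$ and that the $h_k$ lie in $W^{n+1,\infty}(-1,1)$, with derivatives up to order $n$ vanishing at $\pm1$.

\begin{remark}\label{rem:domain}
In \cite{B} the domain of the Neumann Laplacian is taken to be $V_0:=\{v\in H^2(D):\partial_{\mathbf n}v=0\}$. By Green's formula $V_0$ embeds continuously in $Z$. Whenever $Z=V_0$, the two norms are equivalent by the open mapping theorem, and (iii) gives the assertion of \cite{B} as written. This is the case if $D$ is convex or of class $C^{1,1}$ \cite[Chapters 2 and 3]{G}.

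On any other Lipschitz domain, that is, when $Z\ne V_0$, the assertion with $V_0$ is false. So nothing is lost by using $Z$. To see this, recall that $\|e^{-tA}\|_{H\to L^\infty(D)}\le C_Dt^{-3/4}$ for $t\le1$ and $d\le3$ \cite[Section 2.4]{D}. Since $(I+A)^{-1}=\int_0^\infty e^{-t}e^{-tA}\,dt$, we get $Z\subset L^\infty(D)$. We may therefore pick $w\in Z\setminus V_0$ with $|w|\le\frac12$. For $B=0$, $u_0=w$ and $g=Aw+F'(w)$, the solution is $u\equiv w\notin V_0$. Such domains exist: on the sector $\{0<\rho<1,\ 0<\theta<3\pi/2\}$, the function $\chi(\rho)\rho^{2/3}\cos(2\theta/3)$ is in $Z\setminus V_0$ if $\chi$ is smooth, equals $1$ near $0$, and vanishes near $1$. This remark is not used in the proofs.
\end{remark}

\section{The approximated problem}\label{sec:approx}
We quote two basic facts of the variational theory of Pardoux and Krylov-Rozovskii \cite[Theorems 4.2.4 and 4.2.5]{LR}, both also used in \cite{B}. Let $f\in\LP(V^*)$ and $R\in\LP(\HS)$.
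\begin{enumerate}
\item[(L)] If $\varphi:\R\to\R$ and $S:H\to\HS$ are globally Lipschitz and $z_0\in L^2(\Omega,\mathcal F_0;H)$, then there is a unique $z\in X$ with
\[
dz+(Az+\varphi(z))\,dt=f\,dt+(R+S(z))\,dW,\qquad z(0)=z_0.
\]
\item[(I)] If $z\in X$ and $dz+Az\,dt=f\,dt+R\,dW$, then almost surely, for all $t$,
\[
\|z(t)\|_H^2+2\int_0^t\|\nabla z\|_H^2\,ds=\|z(0)\|_H^2+\int_0^t\big(2\langle f,z\rangle+\|R\|_{\HS}^2\big)\,ds+2\int_0^t(z,R\,dW)_H.
\]
\end{enumerate}
We also need the following weak form of It\^o's formula, proved in Appendix \ref{sec:ito}.

\begin{lemma}\label{lem:ito}
Let $z$ be as in \textup{(I)}, with $f\in\LP(H)$. If $\Phi\in C^2(\R)$ is convex and $\Phi''$ is bounded, then for all $t\in[0,T]$
\begin{equation}\label{ito}
\E\int_D\Phi(z(t))\le\E\int_D\Phi(z(0))+\E\int_0^t\!\!\int_D\Big(\Phi'(z)f+\frac12\Phi''(z)\sum_k|R\xi_k|^2\Big).
\end{equation}
\end{lemma}

Fix $a_0\in(0,1)$ such that $F'>0$ on $[a_0,1)$. For $a\in[a_0,1)$ put
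\[
g_a:=\max\{-F'(a),\min\{g,F'(a)\}\}.
\]
Then $|g_a|\le|g|$. Since $F'(a)\to\infty$, dominated convergence gives $g_a\to g$ in $L^2(Q)$ as $a\uparrow1$.

\begin{lemma}\label{lem:approx}
For every $a\in[a_0,1)$ there is $u_a\in X$ such that $|u_a(t)|\le a$ a.e.\ in $\Omega\times D$ for all $t$, and
\begin{equation}\label{approx}
du_a+(Au_a+F'(u_a))\,dt=g_a\,dt+B(u_a/a)\,dW,\qquad u_a(0)=au_0.
\end{equation}
Moreover, for every convex $\Phi\in C^2(-1,1)$ and all $t\in[0,T]$,
\begin{equation}\label{convex}
\E\int_D\Phi(u_a(t))+\E\int_0^t\!\!\int_D\Big(\Phi'(u_a)\big(F'(u_a)-g_a\big)-\frac{C_B}2(1-u_a^2)\Phi''(u_a)\Big)\le\E\int_D\Phi(au_0).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(r):=F'(\max\{-a,\min\{r,a\}\})$ is Lipschitz on $\R$. By (L), problem \eqref{approx} with $\varphi$ in place of $F'$ has a solution $u_a\in X$. Lemma \ref{lem:ito} applies to it with $f=g_a-\varphi(u_a)$ and $R=B(u_a/a)$.

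First define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(r)=\min\{1,(|r|-a)^+\}$. This function vanishes on $[-a,a]$ and is positive elsewhere. On the right-hand side of \eqref{ito}:
\begin{itemize}
\item $\Phi(au_0)=0$, because $|u_0|\le1$;
\item $\Phi''(r)h_k(r/a)^2=0$ for all $r$, because $h_k(r/a)=0$ when $|r|\ge a$;
\item $\Phi'(r)(g_a-\varphi(r))\le0$ for all $r$, because $\varphi(r)=F'(a)\ge g_a$ when $r>a$, and $\varphi(r)=-F'(a)\le g_a$ when $r<-a$.
\end{itemize}
Hence $\E\int_D\Phi(u_a(t))\le0$, which means $|u_a(t)|\le a$. So $\varphi(u_a)=F'(u_a)$, and \eqref{approx} holds.

Now let $\Phi\in C^2(-1,1)$ be any convex function. Its restriction to $[-a,a]$ extends to a convex $C^2$ function on $\R$ whose second derivative is constant on each of the two remaining half-lines. Apply \eqref{ito} to this extension. By \eqref{lip} and $h_k(\pm1)=0$,
\[
\sum_kh_k(r/a)^2\le C_B(1-|r|/a)^2\le C_B(1-|r|)^2\le C_B(1-r^2)\qquad\text{for }|r|\le a,
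\]
and \eqref{convex} follows.
\end{proof}

\section{Uniform estimates}\label{sec:est}
\subsection{First estimate}
In \eqref{convex} take $t=T$ and $\Phi(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)$. Here $0\le\Phi\le2\ln2$, $\Phi'=\beta$ and $(1-r^2)\Phi''(r)=2$. Therefore
\[
\|\beta(u_a)\|_{L^2(Q)}^2\le(2\ln2+C_BT)|D|+\int_Q\beta(u_a)(g_a+2cu_a).
\]
The left-hand side is finite because $|u_a|\le a$. By Young's inequality,
\begin{equation}\label{first}
\|\beta(u_a)\|_{L^2(Q)}^2\le2(2\ln2+C_BT)|D|+\big\||g|+2c\big\|_{L^2(Q)}^2\qquad\text{for all }a\in[a_0,1).
\end{equation}

\subsection{Second estimate}
The next lemma covers both the original problem ($a_i=1$) and the approximated one.

\begin{lemma}\label{lem:stab}
For $i=1,2$, let $a_i\in(0,1]$ and $f_i\in\LP(H)$. Let $v_i\in X$ take values in $[-a_i,a_i]\cap(-1,1)$ a.e.\ in $Q$, with $F'(v_i)\in L^2(Q)$ and
\[
dv_i+(Av_i+F'(v_i))\,dt=f_i\,dt+B(v_i/a_i)\,dW.
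\]
Then $\|v_1-v_2\|_X^2\le C\eta$, where
\[
\eta:=\E\|v_1(0)-v_2(0)\|_H^2+\|f_1-f_2\|_{\LP(V^*)}^2+(2-a_1-a_2)^2.
\]
\end{lemma}

\begin{proof}
Put $w:=v_1-v_2$, $R:=B(v_1/a_1)-B(v_2/a_2)$ and $M(t):=2\int_0^t(w,R\,dW)_H$. Since $|v_i/a_i-v_i|\le1-a_i$, inequality \eqref{lip} gives
\begin{equation}\label{R}
\|R\|_{\HS}^2\le2C_B\big(\|w\|_H^2+|D|\eta\big).
\end{equation}
Apply (I) to $w$. We have $(F'(v_1)-F'(v_2))w\ge-2cw^2$ and $2\langle f_1-f_2,w\rangle\le\|f_1-f_2\|_{V^*}^2+\|w\|_V^2$, so
\begin{equation}\label{w}
\begin{split}
\|w(t)\|_H^2+\int_0^t\|w\|_V^2\,ds&\le\|w(0)\|_H^2+M(t)\\
&\quad+\int_0^t\Big(\|f_1-f_2\|_{V^*}^2+(2+4c)\|w\|_H^2+\|R\|_{\HS}^2\Big)\,ds.
\end{split}
\end{equation}
Let $y(t):=\E\sup_{s\le t}\|w(s)\|_H^2+\E\int_0^t\|w\|_V^2\,ds$, which is finite. By the Burkholder-Davis-Gundy and Young inequalities,
\[
\E\sup_{s\le t}|M(s)|\le C\,\E\Big[\sup_{s\le t}\|w(s)\|_H\Big(\int_0^t\|R\|_{\HS}^2\,ds\Big)^{1/2}\Big]\le\frac14y(t)+C\,\E\int_0^t\|R\|_{\HS}^2\,ds.
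\]
Each of the two terms of $y(t)$ is at most the expected supremum over $[0,t]$ of the right-hand side of \eqref{w}. Using \eqref{R}, we obtain
\[
y(t)\le\frac12y(t)+C\eta+C\int_0^ty(s)\,ds.
\]
Gronwall's lemma gives $y(T)\le C\eta$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Existence of a variational solution}
As $a\uparrow1$, we have $au_0\to u_0$ in $L^2(\Omega;H)$ and $g_a\to g$ in $L^2(Q)$. By Lemma \ref{lem:stab} the family $(u_a)$ is Cauchy in $X$. Let $u$ be its limit. From now on $a\uparrow1$ along a sequence for which $u_a\to u$ a.e.\ in $Q$. In particular $|u|\le1$.

With the value $+\infty$ at $\pm1$, the function $\beta^2:[-1,1]\to[0,+\infty]$ is continuous. Fatou's lemma and \eqref{first} give $\int_Q\beta^2(u)<\infty$. Hence $|u|<1$ a.e.\ and $F'(u)\in L^2(Q)$. It follows that $F'(u_a)\to F'(u)$ a.e. This sequence is bounded in $L^2(Q)$ by \eqref{first}, so it also converges weakly in $L^2(Q)$. Finally, $B(u_a/a)\to B(u)$ in $\LP(\HS)$ because $B$ is Lipschitz.

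Thus, for fixed $t$, each term in the integrated form of \eqref{approx} converges weakly in $L^2(\Omega;V^*)$ to the corresponding term of \eqref{eq}. Both sides of \eqref{eq} have continuous paths in $V^*$, so almost surely the identity holds for all $t$. Therefore $u$ is a variational solution.

\subsection{Continuous dependence and uniqueness}
Lemma \ref{lem:stab} with $a_1=a_2=1$ applies to any two variational solutions. It gives Theorem \ref{thm1}(ii), and hence the uniqueness in (i).

\subsection{Existence of an analytically strong solution}
Let $u_0\in L^2(\Omega,\mathcal F_0;V)$. Put $f:=g-F'(u)\in\LP(H)$ and $R:=B(u)$, so that $u$ solves the linear problem
\begin{equation}\label{lin}
du+Au\,dt=f\,dt+R\,dW,\qquad u(0)=u_0.
\end{equation}
For $v\in V$ we have $h_k(v)\in V$ and $|\nabla h_k(v)|\le\|h_k'\|_\infty|\nabla v|$, whence
\[
\sum_k\|h_k(v)\|_V^2\le C_B\big(|D|+\|\nabla v\|_H^2\big).
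\]
Since $u\in X$ and the coordinates $(R\xi_k,e_j)_H$ are progressively measurable, we get $R\in\LP(\mathcal L^2(U,V))$.

The squared norms of $Z$, $V$, $H$, $V^*$ are $\sum_j(1+\mu_j)^s\langle v,e_j\rangle^2$ with $s=2,1,0,-1$, respectively. Hence the operator $\Lambda$ defined by $\Lambda e_j:=(1+\mu_j)^{1/2}e_j$ gives isometric isomorphisms $Z\to V\to H\to V^*$, and it commutes with $A$. By (L) there is $z\in X$ with
\[
dz+Az\,dt=\Lambda f\,dt+\Lambda R\,dW,\qquad z(0)=\Lambda u_0.
\]
Applying $\Lambda^{-1}$, we see that $\Lambda^{-1}z\in X$ solves \eqref{lin}. By the uniqueness in (L),
\[
u=\Lambda^{-1}z\in L^2(\Omega;C^0([0,T];V))\cap L^2(\Omega;L^2(0,T;Z)).
\]
So $u$ is an analytically strong solution, and it is the only one by (i). This completes the proof of Theorem \ref{thm1}.\qed

\subsection{Estimates on the derivatives}
In this subsection $C$ may depend on $n$ and on $m:=\|g\|_{L^\infty(Q)}$. On $(-1,1)$ we have $G_n'(r)=2(n-1)rG_{n+1}(r)$ and
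\[
0\le(1-r^2)G_n''(r)=2(n-1)(1-r^2+2nr^2)G_{n+1}(r)\le4n(n-1)G_{n+1}(r).
\]
Hence, for $|r|<1$ and $|s|\le m$,
\begin{align*}
G_n'(r)(F'(r)-s)-\frac{C_B}2(1-r^2)G_n''(r)&\ge2(n-1)\big(rF'(r)-m-nC_B\big)G_{n+1}(r)\\
&\ge G_{n+1}(r)-C.
\end{align*}
The last inequality holds near $\pm1$ because $rF'(r)\to+\infty$, and on the remaining compact interval by continuity. Take $\Phi=G_n$ in \eqref{convex}. Since $|g_a|\le m$ and $G_n(au_0)\le G_n(u_0)$, we obtain
\[
\E\int_DG_n(u_a(t))+\E\int_0^t\!\!\int_DG_{n+1}(u_a)\le C+\E\int_DG_n(u_0).
\]
For fixed $t$ we have $u_a(t)\to u(t)$ a.e.\ in $\Omega\times D$ along a subsequence. By Fatou's lemma the same bound holds for $u$. Finally, differentiating $\beta(r)=\ln(1+r)-\ln(1-r)$ and using $(1\pm r)^{-1}\le2(1-r^2)^{-1}$ gives $|F^{(j)}|\le CG_j$ for $j=n,n+1$. This proves Theorem \ref{thm2}.\qed

\appendix
\section{An It\^o inequality}\label{sec:ito}
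Lemma \ref{lem:ito} is a weak version of known It\^o formulas for variational solutions; see \cite{P,K}. We include a direct proof.

\begin{proof}[Proof of Lemma \ref{lem:ito}]
Let $\Pi_N$ be the orthogonal projection of $H$ onto $H_N:=\operatorname{span}\{e_1,\dots,e_N\}$, and put $z_N:=\Pi_Nz$. Testing the equation with $e_1,\dots,e_N$ gives
\[
dz_N+Az_N\,dt=\Pi_Nf\,dt+\Pi_NR\,dW.
\]
Since $\Phi''$ is bounded and continuous, $v\mapsto\int_D\Phi(v)$ is of class $C^2$ on $H_N$ by dominated convergence. Apply the finite-dimensional It\^o formula to it. The operator $A$ contributes
\[
-\langle Az_N,\Phi'(z_N)\rangle=-\int_D\Phi''(z_N)|\nabla z_N|^2\le0.
\]
The quadratic variation of the stochastic integral is at most a constant times $(1+\sup_t\|z(t)\|_H^2)\int_0^T\|R\|_{\HS}^2\,ds$. Its square root is integrable by the Cauchy-Schwarz inequality, so the stochastic integral has mean zero. With $\sigma_N:=\sum_k|\Pi_NR\xi_k|^2$, we get
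\[
\E\int_D\Phi(z_N(t))\le\E\int_D\Phi(z_N(0))+\E\int_0^t\!\!\int_D\Big(\Phi'(z_N)\Pi_Nf+\frac12\Phi''(z_N)\sigma_N\Big).
\]

Let $N\to\infty$. Then $z_N(s)\to z(s)$ in $L^2(\Omega\times D)$ for $s=0,t$, while $z_N\to z$ and $\Pi_Nf\to f$ in $L^2(Q)$. As $\Phi'$ is Lipschitz, the terms containing $\Phi$ and $\Phi'$ converge. Moreover $(\Pi_NR\xi_k)_k\to(R\xi_k)_k$ in $L^2(Q;\ell^2)$, so $\sigma_N\to\sigma:=\sum_k|R\xi_k|^2$ in $L^1(Q)$. The sequence $\Phi''(z_N)$ is uniformly bounded and converges to $\Phi''(z)$ in measure. Hence $\Phi''(z_N)\sigma_N\to\Phi''(z)\sigma$ in $L^1(Q)$, and \eqref{ito} follows.
\end{proof}

\end{document}
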